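\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Car}{\textup{Car}}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Optimal kernel conditions for square functions]{Optimal kernel conditions for multi-parameter square functions in the upper half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
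We determine exactly how much decay and regularity of the kernel is needed for the product Carleson condition to characterise the boundedness of a multi-parameter square function. The optimal regularity is weaker than the Dini condition. The characterisation holds with any number of parameters and for arbitrary products of Radon measures.
\end{abstract}

\maketitle

\section{Introduction}
We study operators of the form
\[
\theta_t f(x) = \int s_t(x,y) f(y)\,d\mu(y), \qquad x \in \R^{n_1} \times \cdots \times \R^{n_N}, \quad t \in (0,\infty)^N,
\]
where $\mu = \mu_1 \times \cdots \times \mu_N$, and the square function estimate
\begin{equation}\label{eq:sfe}
\iint |\theta_t f(x)|^2 \,d\mu(x)\frac{dt_1}{t_1}\cdots\frac{dt_N}{t_N} \lesssim \|f\|_{L^2(\mu)}^2.
\end{equation}
Martikainen \cite{Ma} proved \eqref{eq:sfe} for $N=2$ and Lebesgue measure. He assumed power decay and H\"older continuity of the kernel, mixed versions of these in which one variable is measured in a Carleson norm, and a product Carleson condition for $\theta_t 1$. He showed the last condition to be necessary for kernels of tensor product form.

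We replace the power decay by an arbitrary sequence $\delta_k$, which bounds the mass of the kernel at distance $2^kt$, and the H\"older continuity by an arbitrary modulus $\omega$. We prove that \eqref{eq:sfe} is \emph{equivalent} to the product Carleson condition as soon as, in each parameter,
\begin{equation}\label{eq:star}
\sum_{k=1}^\infty \sqrt{k}\,\delta_k < \infty \qquad \text{and} \qquad \int_0^1 \frac{\omega(\eta)}{\sqrt{\log(e/\eta)}} \frac{d\eta}{\eta} < \infty.
\end{equation}
Here $N$ is arbitrary, and the measures $\mu_i$ need no doubling or growth condition. Conversely, for \emph{every} pair $(\delta,\omega)$ violating \eqref{eq:star} the criterion is false, already for Lebesgue measure. We also obtain $L^p$ bounds in the full range $1<p\le 2$, and two $Tb$ criteria with test functions that need not be tensor products. Finally, we show that the mixed estimates can neither be dropped nor be replaced by testing on all tensor products and all indicator functions.

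The thresholds differ from those known for singular integrals. There the $T1$ theorem was long known under the condition $\sum_k \sqrt k\,\omega(2^{-k}) < \infty$, see \cite{Fi,GH} and, for product spaces, \cite{AMV}. K. Li \cite{Li} has just reached the Dini condition $\sum_k \omega(2^{-k})<\infty$ in the one-parameter Euclidean case. For square functions \eqref{eq:star} asks only for $\sum_k \omega(2^{-k})/\sqrt k<\infty$. We are not aware of this being known even for $N=1$ and Lebesgue measure.

The proof shows that $\theta_t$ differs from a single dyadic paraproduct by an error that is bounded whether or not the Carleson condition holds. Sufficiency and necessity then follow together, and Journ\'e's covering lemma is not needed. In one parameter such a comparison goes back to Coifman and Meyer \cite{CM}. We use the random grids of Nazarov--Treil--Volberg \cite{NTV} and Hyt\"onen \cite{Hy}, averaged over good Whitney regions as in \cite{MM,Ma}. From Grau de la Herr\'an and Hyt\"onen \cite{GH} we take the idea of imposing goodness relative to one generation only, so that $k$ generations cost $\sqrt k$. Grouping scales into blocks of length $2^m$ is a device used in \cite{HRT} and \cite{Li}.

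The one-parameter theory is due to Christ--Journ\'e \cite{CJ} and Semmes \cite{Se}, and for non-doubling measures to Martikainen--Mourgoglou \cite{MM}. The closest successors of \cite{Ma} are the following. Cao and Xue \cite{CX1,CX2} proved bi-parameter $Tb$ theorems for upper doubling measures and $b=b_1\otimes b_2$; the necessity in \cite{CX1} is again for tensor product kernels. Z. Li and Xue \cite{LX} obtained Hardy space bounds, and $L^p$ bounds for $1<p<2$, under a stronger form of the mixed estimates. These papers all assume power decay and H\"older continuity. Tensor product test functions are also required in the product $Tb$ theorems for singular integrals \cite{HLL,Ou}.

\section{The main theorem}
\subsection{Multi-parameter square functions}
Let $N \ge 1$ and $[N]=\{1,\dots,N\}$. For each $i\in[N]$ we fix a Radon measure $\mu_i$ on $\R^{n_i}$ and the following \emph{data}:
\begin{itemize}
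\item a summable sequence $\delta^i_k \ge 0$, $k\in\N=\{0,1,\dots\}$, with $\delta^i_0>0$;
\item a continuous, non-decreasing, concave function $\omega_i$ on $[0,1]$ with $\omega_i(0)=0$ and $\omega_i(1)=1$.
\end{itemize}
Balls are open, and the variable $x_i$ always lies in the support of $\mu_i$. We set
\[
\Phi^i_{t_i}(x_i,y_i) = \sum_{k=0}^\infty \delta^i_k \frac{1_{B(x_i,2^kt_i)}(y_i)}{\mu_i(B(x_i,2^kt_i))}.
\]

For $T\subset[N]$ we write $x_T=(x_i)_{i\in T}$, $\mu_T=\prod_{i\in T}\mu_i$, $dt_T/t_T=\prod_{i\in T}dt_i/t_i$ and $d\nu_T=d\mu_T\,dt_T/t_T$. The tent over an open set $\Omega\subset\prod_{i\in T}\R^{n_i}$ is
\[
\widehat\Omega=\Big\{(x_T,t_T):\ \prod_{i\in T}B(x_i,t_i)\subset\Omega\Big\}.
\]
We let $\|a\|_{\Car_T}$ be the least $C$ such that $\int_{\widehat\Omega}|a|^2\,d\nu_T\le C^2\mu_T(\Omega)$ for all open $\Omega$. Any variables of $a$ other than $(x_T,t_T)$ are frozen here, and $\|a\|_{\Car_\emptyset}=|a|$. The index $T$ is omitted when $T=[N]$.

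Let $s_t(x,y)$ be a complex Borel function of $(t,x,y)$, let $\theta_t$ be as in the introduction, and put
\[
\G f(x)=\Big(\int_{(0,\infty)^N}|\theta_tf(x)|^2\frac{dt}{t}\Big)^{1/2}.
\]
The operator $\Delta^i_{z_i}$ subtracts from a function of $y$ its value with $y_i$ replaced by $z_i$. We write $\Delta^U_z=\prod_{i\in U}\Delta^i_{z_i}$, which is the identity if $U=\emptyset$. In both assumptions below $|y_i-z_i|<t_i/2$ for $i\in U$.

\begin{ass}[Full kernel estimates]\label{ass:full}
For every $U\subset[N]$,
\[
|\Delta^U_z s_t(x,y)|\lesssim\prod_{i\in U}\omega_i\Big(\frac{|y_i-z_i|}{t_i}\Big)\prod_{i=1}^N\Phi^i_{t_i}(x_i,y_i).
\]
\end{ass}

In particular $s_t(x,\cdot)$ is bounded and integrable. Whenever $S$ and $T$ occur together, they are complementary subsets of $[N]$. We define the partial kernels
\[
s^S_t(x,y_S)=\int s_t(x,y)\,d\mu_T(y_T).
\]

\begin{ass}[Mixed estimates]\label{ass:mixed}
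For $\emptyset\ne S\ne[N]$ and every $U\subset S$,
\begin{equation}\label{eq:mixed}
\|\Delta^U_z s^S_t(x,y_S)\|_{\Car_T}\lesssim\prod_{i\in U}\omega_i\Big(\frac{|y_i-z_i|}{t_i}\Big)\prod_{i\in S}\Phi^i_{t_i}(x_i,y_i).
\end{equation}
\end{ass}

This is void for $N=1$. Note that Assumption \ref{ass:full} is \eqref{eq:mixed} with $S=[N]$. Below, a rectangle is a product of half-open cubes, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$.

\begin{thm}\label{thm:main}
Suppose that each pair $(\delta^i,\omega_i)$ satisfies \eqref{eq:star}, and that Assumptions \ref{ass:full} and \ref{ass:mixed} hold. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\|\G f\|_2\lesssim\|f\|_2$ for all $f\in L^2(\mu)$.
\item[(b)] $\|\theta_t1\|_{\Car}<\infty$.
\item[(c)] For every bounded open $\Omega$ there is $b_\Omega$ such that $|\int_R b_\Omega\,d\mu|\ge\mu(R)$ for all rectangles $R\subset\Omega$, and
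\[
\|b_\Omega\|_2^2+\int_{\widehat\Omega}|\theta_tb_\Omega|^2\,d\nu\lesssim\mu(\Omega).
\]
\item[(d)] For every bounded open $\Omega$ there is $b_\Omega$ vanishing outside $\Omega$ such that $\int b_\Omega\,d\mu=\mu(\Omega)$ and $\|b_\Omega\|_2^2+\|\G b_\Omega\|_2^2\lesssim\mu(\Omega)$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:Lp}
\|\G f\|_p\lesssim(1+\|\theta_t1\|_{\Car})\|f\|_p,\qquad 1<p\le2,
\end{equation}
where the constant depends only on $p$, $N$, the dimensions, the data and the constants in the two assumptions.
\end{thm}

In (c) one may use $b_\Omega=b1_\Omega$ for any bounded $b$ with $\operatorname{Re}b\ge1$. Condition (d) asks for only one large average, but it tests over the whole space; we do not know whether the tent would suffice there.

Condition \eqref{eq:star} cannot be weakened at all. The following is proved in Appendix \ref{sec:sharp}.

\begin{thm}\label{thm:sharp}
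Let the $\mu_i$ be Lebesgue measures, and suppose that some pair $(\delta^i,\omega_i)$ violates \eqref{eq:star}. Then there is a kernel satisfying Assumptions \ref{ass:full} and \ref{ass:mixed} such that $\theta_t1=0$ and $\G$ is unbounded on $L^p$ for every $1<p\le2$. If $N\ge2$, the kernel can be chosen to satisfy Assumption \ref{ass:full} also with the data $\delta_k=2^{-k}$, $\omega(\eta)=\eta$ in every parameter.
\end{thm}

For example, a modulus comparable to $\log^{-\gamma}(e/\eta)$ is admissible exactly when $\gamma>1/2$. The decay $t^{-n}(1+u)^{-n}\log^{-\gamma}(e+u)$, where $u=|x-y|/t$, is admissible exactly when $\gamma>3/2$. The failure of \eqref{eq:Lp} for $p>2$ is recalled in Remark \ref{rem:p}, and the role of Assumption \ref{ass:mixed} is examined in Appendix \ref{sec:mixed}.

\begin{rem}
Theorem \ref{thm:main} contains the theorem of \cite{Ma} and supplies its converse for all kernels considered there. Take $N=2$ and Lebesgue measures. The data $\delta_k=2^{-k\alpha}$, $\omega(\eta)=\eta^{\min(\alpha,1)}$ give $\Phi_t(x,y)\sim t^\alpha(t+|x-y|)^{-n-\alpha}$, so Assumption \ref{ass:full} holds.

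After one parameter is frozen and the kernel is normalised, each mixed condition of \cite{Ma} says that a one-parameter kernel $\sigma$ with $|\sigma_t|\lesssim\Phi_t$ satisfies
\[
\int_0^{\ell(I)}\int_I\Big|\int_I\sigma_t(x,y)\,dy\Big|^2\frac{dx\,dt}{t}\lesssim|I|
\]
for all cubes $I$. For $x\in I$ we have $\int_{(3I)^c}|\sigma_t(x,y)|\,dy\lesssim(t/\ell(I))^\alpha$, so the inner integral may be extended to $\R^n$. A Whitney decomposition of $\Omega$ then gives \eqref{eq:mixed}.

Finally, let $\Omega^*$ be the open set where the strong maximal function of $1_\Omega$ exceeds a small dimensional constant, so that $|\Omega^*|\lesssim|\Omega|$. If the Whitney region of a dyadic rectangle $R$ meets $\widehat\Omega$, then $R\subset\Omega^*$. If $R\subset\Omega$, then its Whitney region lies in the tent over $\Omega^*$. Hence the dyadic Carleson condition of \cite{Ma} is equivalent to (b).
\end{rem}

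\subsection{Strategy of the proof}
Let $w^i_q\in\{0,1\}^{n_i}$, $i\in[N]$, $q\in\Z$, be independent and uniformly distributed, and let $\E$ denote the expectation. Generation $j\in\Z$ of the random grid in $\R^{n_i}$ is
\[
\D^i_j=\Big\{2^{-j}([0,1)^{n_i}+l)+\sum_{q>j}2^{-q}w^i_q:\ l\in\Z^{n_i}\Big\}.
\]
Let $Q^i_j(y_i)\in\D^i_j$ be the cube containing $y_i$. Let $E^i_j$ take $\mu_i$-averages over the cubes of $\D^i_j$ in the $i$th variable, with the value $0$ on null cubes. We put $E^T_{j_T}=\prod_{i\in T}E^i_{j_i}$ and $M^Th=\sup_{j_T}E^T_{j_T}|h|$. By Doob's inequality in each variable, $M^T$ is bounded on $L^p$ for $1<p\le\infty$.

Let $n=\max n_i$ and fix an integer $r$ with $2^r\ge64n^{3/2}$. To $t\in(0,\infty)^N$ we always associate $j=j(t)\in\Z^N$ by
\[
8nt_i\le2^{-j_i}<16nt_i.
\]
Then
\begin{equation}\label{eq:diam}
\operatorname{diam}Q\le2^{-2^m-1}t_i\qquad\text{for }Q\in\D^i_{j_i+r2^m},\ m\in\N.
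\end{equation}
Given $(x,t)$, we define the good events
\[
\Gamma^i=\{B(x_i,t_i)\subset Q^i_{j_i}(x_i)\},\qquad
\Gamma^i_k=\{B(x_i,2^kt_i)\subset Q^i_{j_i-k-r}(x_i)\},\quad k\in\N,
\]
and $\Gamma^T=\bigcap_{i\in T}\Gamma^i$, $\Gamma=\Gamma^{[N]}$. They satisfy
\begin{equation}\label{eq:prob}
\mathbb P(\Gamma^i)\ge\tfrac12,\qquad\mathbb P\big(\Gamma^i_k\,\big|\,(w^i_q)_{q>j_i}\big)\ge\tfrac12.
\end{equation}
To see this, consider one coordinate at a time. An interval of length $2t_i$ contains a grid point of generation $j_i$ with probability $2t_i2^{j_i}\le1/(4n)$. An interval of length $2^{k+1}t_i$ contains at most $2^k$ such points. Given $(w^i_q)_{q>j_i}$, each of them is a grid point of generation $j_i-k-r$ with probability $2^{-k-r}$, and $n2^{-r}\le1/2$.

For functions of $(x,t)$ we use the norm
\[
\|F\|_{(p)}=\Big\|\Big(\int|F(\cdot,t)|^2\frac{dt}t\Big)^{1/2}\Big\|_p.
\]
Theorem \ref{thm:main} will be deduced from the following approximation, in which (b) is not assumed. We write $j+\rho=(j_i+\rho)_{i\in[N]}$.

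\begin{prop}\label{prop:approx}
Assume \eqref{eq:star} and Assumptions \ref{ass:full} and \ref{ass:mixed}. For $1<p\le2$, $\rho\in\{0,r\}$ and $f\in L^p(\mu)$,
\[
\Big\|\E\Big[1_\Gamma\,\big|\theta_tf(x)-\theta_t1(x)E_{j+\rho}f(x)\big|\Big]\Big\|_{(p)}\lesssim\|f\|_p.
\]
\end{prop}

The large cubes ($\rho=0$) will give the sufficiency of the Carleson condition, and the small cubes ($\rho=r$) its necessity.

For fixed $(x,t)$ and fixed grids, the expression inside the absolute value is a continuous functional of $f\in L^p(\mu)$. By Fatou's lemma we may therefore assume that $f$ is bounded and has bounded support. We split $f$ using the following operators in the variable $y_i$:
\[
\Pi^ih(y_i)=E^i_{j_i}h(x_i),\qquad C^i=E^i_{j_i+r}-\Pi^i,\qquad F^i_m=E^i_{j_i+r2^{m+1}}-E^i_{j_i+r2^m}.
\]
These are the constant part, the coarse part and the fine blocks. We have $\Pi^i+C^i+\sum_{0\le m<L}F^i_m=E^i_{j_i+r2^L}$, and $E_{j+r2^L}f\to f$ in $L^2(\mu)$ as $L\to\infty$. Multiply out the product over $i$ and integrate against $s_t(x,\cdot)$. The term with $\Pi^i$ in every variable is $\theta_t1(x)E_jf(x)$, and so
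\begin{equation}\label{eq:split}
|\theta_tf(x)-\theta_t1(x)E_jf(x)|\le\sum_{U,V}\sum_{m\in\N^U}|\Theta^m_{U,V}(x,t)|.
\end{equation}
Here $U,V\subset[N]$ are disjoint, $S=U\cup V\ne\emptyset$, and
\[
\Theta^m_{U,V}(x,t)=\int s^S_t(x,y_S)f^m_{U,V}(y_S)\,d\mu_S(y_S),\qquad
f^m_{U,V}=\prod_{i\in T}\Pi^i\prod_{i\in V}C^i\prod_{i\in U}F^i_{m_i}f.
\]
All these terms, and the paraproduct as well, will be reduced to one model term.

\section{The model term}
In this section the grids are fixed, so that $1_{\Gamma^T}$ is a function of $(x_T,t_T)$. Let $S\subset[N]$, possibly empty. For each $i\in S$ fix integers $u_i>v_i$ and $k_i\ge0$, and let $y_i'$ stand either for $y_i$ or for $x_i$, the choice being fixed for each $i$. Put
\[
D_{j_S}=\prod_{i\in S}(E^i_{j_i+u_i}-E^i_{j_i+v_i}),\qquad B_k=\prod_{i\in S}B(x_i,2^{k_i}t_i).
\]
Let $a(x,t,y_S)$ satisfy $\|a\|_{\Car_T}\le1$ for all $(x_S,t_S,y_S)$. The model term is
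\[
\Lambda f(x,t)=1_{\Gamma^T}\fint_{B_k}|a(x,t,y_S)|\,\big|E^T_{j_T}D_{j_S}f(x_T,y_S')\big|\,d\mu_S(y_S).
\]
For $S=\emptyset$ this means $1_\Gamma|a(x,t)||E_jf(x)|$.

\begin{prop}\label{prop:model}
For $1<p\le2$ we have
\[
\|\Lambda f\|_{(p)}\lesssim\prod_{i\in S}(u_i-v_i)^{1/2}\|f\|_p,
\]
with a constant depending only on $p$, $N$ and the dimensions.
\end{prop}

We need two lemmas. The first handles the variables in $T$, by the standard argument for the product $H^1$--BMO duality (cf.\ \cite{CF}).

\begin{lem}\label{lem:tent}
Let $a$ and $g\ge0$ be functions of $(x_T,t_T)$ with $\|a\|_{\Car_T}\le1$, and let $h$ be a locally integrable function of $x_T$. Then
\[
\int1_{\Gamma^T}|a|\,|E^T_{j_T}h|\,g\,d\nu_T\lesssim\int M^Th\,\Big(\int E^T_{j_T}[g(\cdot,t_T)^2]\frac{dt_T}{t_T}\Big)^{1/2}d\mu_T.
\]
\end{lem}

\begin{proof}
The case $T=\emptyset$ is trivial. We drop $T$ from the notation. For a dyadic rectangle $R$ with $\mu(R)>0$, let $W_R$ be the set of $(x,t)$ such that $x\in R$ and $j(t)$ is the generation of $R$. These sets are disjoint and cover almost every point. Put
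\[
\alpha_R^2=\int_{W_R}1_\Gamma|a|^2\,d\nu,\qquad
\beta_R^2=\Big(\fint_R|h|\,d\mu\Big)^2\int_{W_R}g^2\,d\nu,\qquad
\sigma^2=\sum_R\beta_R^2\frac{1_R}{\mu(R)}.
\]
The left side of the claim is at most $\sum_R\alpha_R\beta_R$. The right side is at least $\int\sigma\,d\mu$, which we may assume to be finite. The good points of $W_R$ lie in the tent over the interior of $R$. Hence every family $\mathcal R$ of rectangles satisfies
\[
\sum_{R\in\mathcal R}\alpha_R^2\le\mu\Big(\bigcup_{R\in\mathcal R}R\Big).
\]

For $l\in\Z$ let $\Omega_l=\{\sigma>2^l\}$ and
\[
\mathcal R_l=\{R:\ \mu(R\cap\Omega_l)>\mu(R)/2\ge\mu(R\cap\Omega_{l+1})\}.
\]
Every $R$ with $\beta_R>0$ belongs to some $\mathcal R_l$. The rectangles of $\mathcal R_l$ lie in $\widetilde\Omega_l=\{M1_{\Omega_l}>1/2\}$, and $\mu(\widetilde\Omega_l)\lesssim\mu(\Omega_l)$. Therefore
\[
\sum_{R\in\mathcal R_l}\alpha_R^2\lesssim\mu(\Omega_l),\qquad
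\sum_{R\in\mathcal R_l}\beta_R^2\le2\int_{\widetilde\Omega_l\setminus\Omega_{l+1}}\sigma^2\,d\mu\lesssim4^l\mu(\Omega_l).
\]
It follows that $\sum_R\alpha_R\beta_R\lesssim\sum_l2^l\mu(\Omega_l)\lesssim\int\sigma\,d\mu$.
\end{proof}

The second lemma is the source of both square roots in \eqref{eq:star}.

\begin{lem}\label{lem:block}
For $1<p<\infty$ we have
\[
\Big\|\Big(\sum_{j_S\in\Z^S}|D_{j_S}f|^2\Big)^{1/2}\Big\|_p\lesssim\prod_{i\in S}(u_i-v_i)^{1/2}\|f\|_p.
\]
\end{lem}

\begin{proof}
We use Burkholder's theorem \cite{Bu}: if two Hilbert space valued martingale difference sequences for the same filtration satisfy $|d_l'|\le|d_l|$ pointwise, then $\|\sum d_l'\|_p\le C_p\|\sum d_l\|_p$.

Let $h$ be a Hilbert space valued function of the $i$th variable, and consider the vector
\[
\big((E^i_{q+u_i}-E^i_{q+v_i})h\big)_{|q|\le L}.
\]
Its $l$th martingale difference equals $(E^i_l-E^i_{l-1})h$ in at most $u_i-v_i$ coordinates and vanishes in the others. Apply Burkholder's theorem on each cube of generation $-L+v_i$, and let $L\to\infty$. This proves the claim in one variable for Hilbert space valued functions. Iteration over $i\in S$ gives the lemma.
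\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Define
\[
A_{t_S}h(x)=\fint_{B_k}M^Th(x_T,y_S')\,d\mu_S(y_S),\qquad A^*h=\sup_{t_S}A_{t_S}h.
\]
The operator $A^*$ is dominated by a composition of $M^T$ and centred Hardy--Littlewood maximal operators of the measures $\mu_i$. By the Besicovitch covering theorem it is bounded on $L^p(\mu)$, uniformly in $k$ and in the measures.

Let $g\ge0$ with $\|g\|_{(p')}=1$. Apply Lemma \ref{lem:tent} for fixed $(x_S,t_S,y_S)$, integrate in these variables, and use the Cauchy--Schwarz and H\"older inequalities. We get
\begin{equation}\label{eq:two}
\int\Lambda f\cdot g\,d\nu\lesssim
\Big\|\Big(\int(A_{t_S}D_{j_S}f)^2\frac{dt_S}{t_S}\Big)^{1/2}\Big\|_p\,
\Big\|\int E^T_{j_T}[g(\cdot,t)^2]\frac{dt}t\Big\|_{p'/2}^{1/2}.
\end{equation}
The last factor is $\lesssim1$. Indeed, $1\le p'/2<\infty$, and for $\psi\ge0$ we have
\[
\int\psi\int E^T_{j_T}[g(\cdot,t)^2]\frac{dt}t\,d\mu\le\int M^T\psi\int g^2\frac{dt}t\,d\mu\lesssim\|\psi\|_{(p'/2)'}.
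\]

For the first factor put $h_{t_S}=|D_{j_S}f|$ and $H=(\int h_{t_S}^2\,dt_S/t_S)^{1/2}$. Write $h_{t_S}=\psi_{t_S}^{p/2}H^{1-p/2}$, with $\psi_{t_S}=0$ where $H=0$. Then $\int\psi_{t_S}^p\,dt_S/t_S=H^p$, and H\"older's inequality gives
\[
(A_{t_S}h_{t_S})^2\le(A^*\psi_{t_S})^p(A^*H)^{2-p}.
\]
By H\"older's inequality once more, the $p$th power of the first factor in \eqref{eq:two} is at most
\[
\Big(\int\|A^*\psi_{t_S}\|_p^p\frac{dt_S}{t_S}\Big)^{p/2}\big(\|A^*H\|_p^p\big)^{1-p/2}\lesssim\|H\|_p^p.
\]
Since $H^2=(\log2)^{|S|}\sum_{j_S}|D_{j_S}f|^2$, Lemma \ref{lem:block} finishes the proof.
\end{proof}

\section{The terms $\Theta^m_{U,V}$}
We now prove Proposition \ref{prop:approx}, starting from \eqref{eq:split}. Fix $U$, $V$ and $m$.

\subsubsection*{The fine variables}
For $i\in U$ let $z_i$ be the centre of the cube $Q^i_{j_i+r2^{m_i}}(y_i)$. In the variable $y_i$, the function $f^m_{U,V}$ has integral zero over every cube of this generation. Thus $s^S_t$ may be replaced by $\Delta^U_zs^S_t$ in the definition of $\Theta^m_{U,V}$. The added integrals converge absolutely: $f^m_{U,V}$ is bounded and has bounded support in $y_U$, while $|s^S_t(x,y_S)|\le C_{x,t}\prod_{i\in V}\Phi^i_{t_i}(x_i,y_i)$.

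The points $z_i$ do not depend on $(x_T,t_T)$. Hence \eqref{eq:mixed} and \eqref{eq:diam} allow us to write
\[
\Delta^U_zs^S_t(x,y_S)=a(x,t,y_S)\prod_{i\in U}\omega_i(2^{-2^{m_i}})\prod_{i\in S}\Phi^i_{t_i}(x_i,y_i),\qquad\|a\|_{\Car_T}\lesssim1.
\]
Where the product vanishes, so does the left side by Assumption \ref{ass:full}, and we take $a=0$ there. The function $a$ depends only on the grids with index in $U$. Expanding the functions $\Phi^i$, we obtain
\begin{equation}\label{eq:expand}
1_\Gamma|\Theta^m_{U,V}|\le\prod_{i\in U}\omega_i(2^{-2^{m_i}})\sum_{k\in\N^S}\Big(\prod_{i\in S}\delta^i_{k_i}\Big)X_k,
\end{equation}
where
\[
X_k=1_{\Gamma^T}\fint_{B_k}|a|\,|f^m_{U,V}|\,d\mu_S.
\]

\subsubsection*{The coarse variables}
Fix $(x,t)$. For $i\in V$ we have discarded the event $\Gamma^i$, and $C^i$ involves only the generations $j_i$ and $j_i+r$. So $X_k$ depends on the $i$th grid only through $(w^i_q)_{q>j_i}$. By \eqref{eq:prob} and the independence of the grids,
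\[
\E X_k\le2^{|V|}\,\E\Big[X_k\prod_{i\in V}1_{\Gamma^i_{k_i}}\Big].
\]
On $\Gamma^i_{k_i}$, every $y_i\in B(x_i,2^{k_i}t_i)$ lies in the same cube of generation $j_i-k_i-r$ as $x_i$. For such $y_i$ and any $h$,
\[
C^ih(y_i)=(E^i_{j_i+r}-E^i_{j_i-k_i-r})h(y_i)-(E^i_{j_i}-E^i_{j_i-k_i-r})h(x_i).
\]
Consequently $X_k\prod_{i\in V}1_{\Gamma^i_{k_i}}$ is dominated by a constant times a sum of $2^{|V|}$ model terms. In these, $u_i-v_i=r2^{m_i}$ for $i\in U$ and $u_i-v_i\le k_i+2r$ for $i\in V$. Minkowski's inequality and Proposition \ref{prop:model} give
\[
\|\E X_k\|_{(p)}\lesssim\prod_{i\in U}2^{m_i/2}\prod_{i\in V}(1+k_i)^{1/2}\|f\|_p.
\]

\subsubsection*{Summation}
By \eqref{eq:expand}, the sum $\sum_m\|\E[1_\Gamma|\Theta^m_{U,V}|]\|_{(p)}$ is bounded by a constant times
\[
\prod_{i\in U}\Big(\sum_{m=0}^\infty2^{m/2}\omega_i(2^{-2^m})\sum_{k=0}^\infty\delta^i_k\Big)\prod_{i\in V}\Big(\sum_{k=0}^\infty(1+k)^{1/2}\delta^i_k\Big)\|f\|_p.
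\]
Splitting the integral in \eqref{eq:star} at the points $2^{-2^m}$ shows that it is finite if and only if
\begin{equation}\label{eq:cond}
\sum_{m=0}^\infty2^{m/2}\omega(2^{-2^m})<\infty.
\end{equation}
This proves Proposition \ref{prop:approx} for $\rho=0$.

For $\rho=r$ it remains to estimate
\[
1_\Gamma|\theta_t1|\,|E_{j+r}f-E_jf|\le\sum_{S\ne\emptyset}1_{\Gamma^T}|\theta_t1|\,\Big|E^T_{j_T}\prod_{i\in S}(E^i_{j_i+r}-E^i_{j_i})f\Big|.
\]
We have $\theta_t1(x)=\int s^S_t(x,y_S)\,d\mu_S(y_S)$. For $S\ne\emptyset$, Minkowski's inequality and \eqref{eq:mixed} with $U=\emptyset$ therefore give $\|\theta_t1\|_{\Car_T}\lesssim1$, uniformly in $(x_S,t_S)$. So each summand is a bounded multiple of a model term with $y_S'=x_S$. Proposition \ref{prop:approx} follows.

\section{The paraproduct term}
We can now prove Theorem \ref{thm:main}. The choice $b_\Omega=1_\Omega$ shows that (a) implies (d).

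\subsubsection*{From \textup{(b)} to \eqref{eq:Lp} and \textup{(a)}}
Since $\mathbb P(\Gamma)\ge2^{-N}$, we have
\[
2^{-N}|\theta_tf|\le\E\big[1_\Gamma|\theta_tf-\theta_t1\,E_jf|\big]+\E\big[1_\Gamma|\theta_t1||E_jf|\big].
\]
Apply Proposition \ref{prop:approx} to the first term, and Proposition \ref{prop:model} with $S=\emptyset$ to the second.

\subsubsection*{From \textup{(c)} to \textup{(b)}}
By monotone convergence it suffices to consider bounded open sets $\Omega$. Let $(x,t)\in\widehat\Omega$. By \eqref{eq:diam}, the dyadic rectangle of generation $j+r$ containing $x$ lies in $\Omega$. For $\mu$-almost every $x$ it almost surely has positive measure, and then $|E_{j+r}b_\Omega(x)|\ge1$. Hence, almost everywhere on $\widehat\Omega$,
\[
2^{-N}|\theta_t1|\le|\theta_tb_\Omega|+\E\big[1_\Gamma|\theta_tb_\Omega-\theta_t1\,E_{j+r}b_\Omega|\big].
\]
Condition (c) and Proposition \ref{prop:approx} with $p=2$ give $\int_{\widehat\Omega}|\theta_t1|^2\,d\nu\lesssim\mu(\Omega)$.

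\subsubsection*{From \textup{(d)} to \textup{(c)}}
Let $A^2\ge1$ be the constant in (d). Take $g$ with $\|g\|_{L^2(\nu)}=1$ that vanishes for $t$ outside a compact subset of $(0,\infty)^N$. Since $|\theta_tf|$ is dominated by an iterated centred maximal function of $f$, there is $\psi\in L^2(\mu)$ such that
\[
\int\theta_tf\cdot g\,d\nu=\int f\psi\,d\mu,\qquad f\in L^2(\mu).
\]
Let $\zeta\in\C\setminus\{0\}$, and let $Z$ be a bounded Borel subset of $\{|\psi-\zeta|\le|\zeta|/(2A)\}$. For bounded open $\Omega\supset Z$ we have
\[
|\zeta|\mu(\Omega)\le\Big|\int\psi b_\Omega\,d\mu\Big|+\Big|\int(\psi-\zeta)b_\Omega\,d\mu\Big|\le A\mu(\Omega)^{1/2}\big(1+\|(\psi-\zeta)1_\Omega\|_2\big).
\]
Letting $\mu(\Omega\setminus Z)\to0$ gives $|\zeta|\mu(Z)\le A\mu(Z)^{1/2}+|\zeta|\mu(Z)/2$, that is, $\mu(Z)\le4A^2|\zeta|^{-2}$.

An annulus $\{\lambda<|\zeta|\le2\lambda\}$ is covered by $O(A^2)$ discs of radius $\lambda/(2A)$ centred in it. Summing over dyadic annuli, we find $\mu(\{|\psi|>\lambda\})\lesssim A^4\lambda^{-2}$ for all $\lambda>0$. This weak type bound implies $|\int_\Omega\psi\,d\mu|\lesssim A^2\mu(\Omega)^{1/2}$. Taking the supremum over $g$, we get $\|\G1_\Omega\|_2\lesssim A^2\mu(\Omega)^{1/2}$. Thus (c) holds with the functions $1_\Omega$, and Theorem \ref{thm:main} is proved.

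\appendix
\section{Necessity of the decay and regularity conditions}\label{sec:sharp}
We prove Theorem \ref{thm:sharp}. We may assume that $(\delta,\omega)=(\delta^1,\omega_1)$ violates \eqref{eq:star}. We first work in the single parameter $\R^n$, where now $n=n_1$, and write $y=(y^1,\dots,y^n)$.

Let $\varphi(y)=\prod_{q=1}^n(1-|y^q|)_+$, $\varphi_\tau=\tau^{-n}\varphi(\cdot/\tau)$ and $P_\tau h=\varphi_\tau*h$. The operator $P_\tau$ multiplies a wave of frequency $\lambda$ in $y^1$ by $\kappa(\lambda\tau)$, where $\kappa(\xi)=(\sin\pi\xi)^2/(\pi\xi)^2$. In particular, it maps a $\tau$-periodic trigonometric polynomial in $y^1$ to its mean.

Let $e_l(y)=\cos(2\pi4^ly^1)$. For a finite non-empty set $B$ of positive integers we use the Riesz product of Salem and Zygmund \cite{SZ},
\[
u_B=\operatorname{Im}\prod_{l\in B}\big(1+\sqrt{-1}\,|B|^{-1/2}e_l\big).
\]
It satisfies $|u_B|\le(1+1/|B|)^{|B|/2}\le2$ and $|\nabla u_B|\lesssim4^{\max B}$. An integer has at most one representation $\sum\epsilon_l4^l$ with $\epsilon_l\in\{0,\pm1\}$. Hence $u_B$ has mean zero, and
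\begin{equation}\label{eq:riesz}
\int_{[0,1]^n}u_Be_l=\tfrac12|B|^{-1/2}1_B(l),\qquad l\ge1.
\end{equation}

Fix $K\ge2$, and put $J=2^{K+1}$ and $f^K=1_{[-1,2]^n}\sum_{l=1}^{3J}e_l$. Then $\|f^K\|_p\lesssim J^{1/2}$ for $p\le2$. In this appendix $j\in\Z$ and $\tau$ are determined from $t>0$ by
\[
\tau=4^{-j}\le\frac{t}{4\sqrt n}<4^{1-j}.
\]
We shall define a kernel $\sigma^K_t(x,y)$ for $x\in[0,1]^n$ and $J<j\le2J$, and set it to zero otherwise. It will be supported in $y\in[-1,2]^n$, have integral zero in $y$, and satisfy Assumption \ref{ass:full} for $(\delta,\omega)$ uniformly in $K$. Moreover, there will be numbers $L_K\to\infty$ such that
\begin{equation}\label{eq:large}
\int_{[0,1]^n}\int\sigma^K_t(x,y)f^K(y)\,dy\,dx\ge L_K,\qquad J<j\le2J.
\end{equation}
All the sets $B$ used below are contained in $\{1,\dots,3J\}$.

\subsubsection*{Slow decay}
Suppose that $\sum\sqrt k\,\delta_k=\infty$. Let $B_k=\{j-\lfloor k/2\rfloor,\dots,j-1\}$ and
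\[
\sigma^K_t(x,y)=\sum_{k=2}^K\delta_ku_{B_k}(x)\big[\varphi_\tau(x-y)-\varphi_{2^k\tau}(x-y)\big].
\]
The function $\varphi_{2^k\tau}$ is supported in $\{|y|\le2^kt/4\}$, and both $\varphi_{2^k\tau}$ and $t|\nabla\varphi_{2^k\tau}|$ are $\lesssim(2^kt)^{-n}$. Since $\delta_0>0$, $\sum\delta_k<\infty$ and $\omega(\eta)\ge\eta$, the kernel estimates hold uniformly in $K$.

For $l\in B_k$ we have $\kappa(4^l\tau)\ge\kappa(1/4)>1/2$. On the other hand $2^k4^l\tau$ is a positive integer, so $\kappa(2^k4^l\tau)=0$. By \eqref{eq:riesz}, we get \eqref{eq:large} with $L_K=\frac14\sum_{k=2}^K\delta_k\lfloor k/2\rfloor^{1/2}$.

\subsubsection*{Low regularity}
Suppose that \eqref{eq:cond} fails. Put $\eta_m=2^{-2^{m+3}}$ and $c_m=\omega(\eta_m)-\omega(\eta_{m+1})\ge0$. Then
\[
\infty=\sum_m2^{m/2}\omega(\eta_m)=\sum_m2^{m/2}\sum_{m'\ge m}c_{m'}\lesssim\sum_m2^{m/2}c_m.
\]
Let $B_m=\{j+2^m,\dots,j+2^{m+1}-1\}$ and
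\[
v=\sum_{m=0}^Kc_mu_{B_m},\qquad\sigma^K_t(x,y)=\varphi_\tau(x-y)v(y).
\]
We have $|v|\le2$ and $t|\nabla u_{B_m}|\lesssim\eta_m^{-1/2}$. Let $\eta=|y-z|/t<1/2$. By concavity, $\omega(\eta_m)\eta\le\omega(\eta)\eta_m$ when $\eta_m>\eta$. Therefore
\[
|v(y)-v(z)|\lesssim\sum_{\eta_m\le\eta}c_m+\sum_{\eta_m>\eta}\omega(\eta_m)\,\eta\,\eta_m^{-1/2}\le\omega(\eta)\Big(1+\sum_m\eta_m^{1/2}\Big)\lesssim\omega(\eta).
\]
This gives the kernel estimates uniformly in $K$.

The function $v$ is $\tau$-periodic with mean zero, so $\int\sigma^K_t(x,y)\,dy=0$. The gradient of $\sum_{l<j}e_l$ is $O(1/\tau)$, so this part of $f^K$ contributes $O(1)$ to \eqref{eq:large}. For $l\ge j$ the product $ve_l$ is $\tau$-periodic, and $P_\tau(ve_l)$ is given by \eqref{eq:riesz}. We get \eqref{eq:large} with $L_K=\frac12\sum_{m=0}^K2^{m/2}c_m-O(1)$.

\subsubsection*{Adding the other parameters}
For $H\ge1$ define on $\R^{n_i}$ the kernel
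\[
\pi^i_{t_i}(x_i,y_i)=H^{-1/2}1_{(e^{-H},1)}(t_i)\,\varphi_{t_i/(4\sqrt{n_i})}(x_i-y_i).
\]
It satisfies the one-parameter kernel estimates for any data, with constant $O(H^{-1/2})$. Let $s^K=\sigma^K\otimes\pi^2\otimes\cdots\otimes\pi^N$. This kernel has integral zero in $y$ and satisfies Assumption \ref{ass:full} uniformly in $K$ and $H$.

The same is true of Assumption \ref{ass:mixed}. If $1\in T$, the partial kernel vanishes. If $1\in S$, it is the tensor product of the factors with index in $S$, multiplied by $\prod_{i\in T}H^{-1/2}1_{(e^{-H},1)}(t_i)$, and this last function has $\Car_T$ norm at most $1$.

The kernel $\sigma^K$ also satisfies the estimates for the data $\delta_k=2^{-k}$, $\omega(\eta)=\eta$, with some constant $C_K\ge1$. We choose $H=C_K^2$. If $N\ge2$, then $s^K$ satisfies Assumption \ref{ass:full} for these data uniformly in $K$.

Let $f$ be the tensor product of $f^K$ and the functions $1_{[-1,2]^{n_i}}$, $i\ge2$. Then $\|f\|_p\lesssim J^{1/2}$ for $p\le2$. By Minkowski's inequality and \eqref{eq:large}, the square function of $f$ associated with $s^K$ has integral at least $L_KJ^{1/2}$ over the unit cube. So the $L^p$ operator norm is $\gtrsim L_K$.

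Finally, translate $s^K$ by $(10K,0,\dots,0)$ in both $x_1$ and $y_1$, and sum over $K$. For each $x_1$ at most one summand is non-zero, and $x_1$ is frozen in every non-trivial instance of \eqref{eq:mixed}. Hence the sum has all the properties claimed in Theorem \ref{thm:sharp}.

\begin{rem}\label{rem:p}
Estimate \eqref{eq:Lp} fails for $p>2$. In one parameter this is shown in \cite{MMO}, and here is a short example for any $N$. Divide $[0,1]^{n_1}$ into cubes of diameter less than $e^{-H}$, and let $Z$ occupy the proportion $1/H$ of each. Consider the kernel $H^{1/2}1_Z(x_1)\,\pi^1\otimes\cdots\otimes\pi^N$. For $t_1>e^{-H}$ and open $O\subset\R^{n_1}$ we have $|\{x_1\in Z:B(x_1,t_1)\subset O\}|\le|O|/H$. So both assumptions and (b) hold uniformly in $H$. But if $f$ is the indicator of $\prod_i[-1,2]^{n_i}$, then $\|\G f\|_p\ge H^{1/2-1/p}$.
\end{rem}

\section{The role of the mixed estimates}\label{sec:mixed}
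Theorem \ref{thm:sharp} shows that (b) does not imply (a) without Assumption \ref{ass:mixed}, even for Lipschitz kernels with power decay. One might still hope to replace the mixed estimates by testing conditions, which would be necessary for \eqref{eq:sfe}. The natural candidates fail, even when imposed together.

\begin{prop}
Let $N=2$ and let $\mu_1,\mu_2$ be Lebesgue measure on $\R$. There is a kernel satisfying Assumption \ref{ass:full} with $\delta^i_k=2^{-k}$ and $\omega_i(\eta)=\eta$ such that $\theta_t1=0$,
\[
\|\G(f_1\otimes f_2)\|_2\lesssim\|f_1\|_2\|f_2\|_2,\qquad\|\G f\|_2\lesssim|Z|^{1/2}\ \text{ whenever }|f|\le1_Z,
\]
and yet $\G$ is unbounded on $L^2(\R^2)$.
\end{prop}

\begin{proof}
We adapt the mechanism behind the failure of the operator-valued Carleson embedding theorem \cite{NPTV}. Fix integers $d,H\ge2$. Let $\ell_k=2^{-(H+2)k}$ and $I_k=(\ell_{k+1},\ell_k/4)$, so that $\int_{I_k}dt/t=H\log2$. For $1\le l\le d$, let $r_l$ take the values $\pm1$ alternately on the dyadic subintervals of $[0,1)$ of length $\ell_l$, and let it vanish elsewhere. Put
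\[
a_l(x,t)=(H\log2)^{-1/2}\,r_l(x)\sum_{k=l}^d\frac{1_{I_k}(t)}{k-l+1}.
\]
With $P_t$ as in Appendix \ref{sec:sharp}, we claim that
\begin{equation}\label{eq:scalar}
\iint_{\R^2_+}\Big|\sum_lc_la_l(x,t)\Big|^2|P_th(x)|^2\frac{dx\,dt}t\lesssim\sum_l|c_l|^2\,\|h\|_2^2,
\end{equation}
uniformly in $d$ and $H$. By the classical Carleson embedding theorem, it suffices to check the Carleson condition on boxes $Q\times(0,|Q|)$ with $Q\subset[0,1)$ dyadic. Let $\ell_{q+1}<|Q|\le\ell_q$. Only the intervals $I_k$ with $k\ge q$ meet $(0,|Q|)$. On $Q$ the functions $r_l$ are constant for $l\le q$, and they are orthogonal with mean zero for $l>q$. So the integral of $|\sum c_la_l|^2$ over the box is at most
\[
|Q|\sum_{k\ge q}\Big[\Big(\sum_{l\le q}\frac{|c_l|}{k-l+1}\Big)^2+\sum_{q<l\le k}\frac{|c_l|^2}{(k-l+1)^2}\Big]\lesssim|Q|\sum_l|c_l|^2,
\]
by Hilbert's inequality. This proves \eqref{eq:scalar}.

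Next, fix a real smooth bump function with integral zero. Let $\psi_{l,q}$, for $1\le l\le d$ and $1\le q\le d^2$, be $L^2$ normalised translates and dilates of it, supported on pairwise disjoint intervals, the one for $\psi_{l,q}$ having length $4^q$. The functions $v_l=d^{-1}\sum_q\psi_{l,q}$ are orthonormal, and every measurable $Y\subset\R$ satisfies
\begin{equation}\label{eq:flat}
\int_Y|v_l|\lesssim d^{-1}\sum_q\min(2^q,2^{-q}|Y|)\lesssim d^{-1}|Y|^{1/2}.
\end{equation}
Define
\[
s^d_t(x,y)=1_{[0,1]}(x_2)1_{(1,e)}(t_2)\,\varphi_{t_1}(x_1-y_1)\sum_{l=1}^da_l(x_1,t_1)v_l(y_2).
\]
This kernel has integral zero in $y$. Since $|a_l|\lesssim H^{-1/2}$, it satisfies Assumption \ref{ass:full} with constant $1$ once $H$ is large enough in terms of $d$. Writing $h_l(y_1)=\int f(y_1,y_2)v_l(y_2)\,dy_2$, its square function $\G_d$ satisfies
\[
\|\G_df\|_2^2=\iint_{\R^2_+}\Big|\sum_la_l(x,t)P_th_l(x)\Big|^2\frac{dx\,dt}t.
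\]

The bound for $f=f_1\otimes f_2$ follows from \eqref{eq:scalar} and Bessel's inequality. If $|f|\le1_Z$, then $\|h_l\|_2\lesssim d^{-1}|Z|^{1/2}$ by \eqref{eq:flat}, and \eqref{eq:scalar} applied to each $l$ gives $\|\G_df\|_2\lesssim|Z|^{1/2}$.

Now take $f=\sum_lr_l\otimes v_l$, so that $\|f\|_2^2=d$ and $h_l=r_l$. Let $t\in I_k$, and let $x$ lie in the middle half of a dyadic subinterval of $[0,1)$ of length $\ell_k$. Then $P_tr_l(x)=r_l(x)$ for all $l\le k$. Hence
\[
\|\G_df\|_2^2\ge\frac12\sum_{k=1}^d\Big(\sum_{l=1}^k\frac1{k-l+1}\Big)^2\gtrsim(\log d)^2\|f\|_2^2.
\]

Finally, translate the kernels $s^d$ in $x_2$ and $y_2$ simultaneously, so that for different $d$ these variables are confined to disjoint intervals, and sum over $d$. The resulting operator is an orthogonal direct sum. It inherits the kernel estimates and both testing bounds, and it is unbounded.
\end{proof}

\end{document}
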